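\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\P{{\mathbb{P}}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}\,}
\def\d{\,\mathrm{d}}
\def\F{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The optimal exponents in Norris' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Norris' lemma bounds the probability that an It\^o process is small while its
coefficients are not. We show that the classical condition $q>8$ in this lemma can be
replaced by $q>4$ for stopping times and by $q>3$ for a fixed horizon, and that both
values are optimal. We also find the logarithmic asymptotics of the worst-case
probability, with explicit constants, and the optimal exponents in two other forms of
the lemma.
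\end{abstract}

\section{Introduction and main result}

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\F_t)$
satisfying the usual conditions. By a \emph{system} we mean a pair of real processes
\[
 Y_t=Y_0+\int_0^t a_s\d s+\int_0^t u_s\cdot\mathrm{d}W_s,\qquad
 a_t=a_0+\int_0^t \beta_s\d s+\int_0^t \gamma_s\cdot\mathrm{d}W_s,
\]
$t\in[0,1]$, where $Y_0,a_0$ are $\F_0$-measurable, $u,\beta,\gamma$ are progressively
measurable, and
\[
 K:=\sup_{t\le 1}\max\{|a_t|,|u_t|,|\beta_t|,|\gamma_t|\}<\infty\quad\text{a.s.}
\]
If $Y$ vanishes, then so do $a$ and $u$. To quantify this, one estimates the
probability of
\[
 E_T(\eps,q):=\Big\{\int_0^T Y_t^2\d t<\eps^q,\quad
 \int_0^T (a_t^2+|u_t|^2)\d t\ge\eps\Big\}
\]
as $\eps\to0$, where $T\le1$ is a stopping time.

Building on work of Kusuoka and Stroock \cite{KS}, Norris \cite{Nor} proved that for
bounded $K$ this probability is $O(\exp(-\eps^{-\nu}))$, provided that $q>8$ and
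$\nu<(q-8)/9$. This is the central estimate in the probabilistic proof of H\"ormander's
theorem. In the form given in \cite[Lemma 2.3.2]{Nua}, it says that
\begin{equation}\label{eqn:classical}
 \P(E_1(\eps,q))\le C\eps^{rp}\,\E K^p+\exp(-\eps^{-\nu})
 \qquad\text{if } 18r+9\nu<q-8 .
\end{equation}
There are versions for processes with jumps \cite{Cas} (under the same condition on
$q,r,\nu$), for fractional and rough noise \cite{BH,BCN}, and for discrete time
\cite{Rey}. The dependence on the horizon is examined in \cite{BCP}. Komatsu and
Takeuchi \cite{KT} replace the lemma by an inequality involving an exponential
supermartingale; see also \cite{HPZ}. Hairer \cite[Section 4]{Hai} obtained better
exponents in a version for uniform norms and remarked that they are not optimal
either. We have not found the optimal exponents for any of these versions in the
literature.

Call a system \emph{normalized} if $K\le1$. Fix $d\ge1$ and set
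\[
 P_q(\eps):=\sup\P(E_1(\eps,q)),\qquad P^*_q(\eps):=\sup\P(E_T(\eps,q)).
\]
Both suprema run over all normalized systems on all filtered probability spaces, and
the second one also runs over all stopping times $T\le1$.

To state the result we need the bounded solution $f$ of
\begin{equation}\label{eqn:ode}
 f''(z)=2z^2f(z),\quad z\ge0,\qquad f(0)=1 .
\end{equation}
It is a multiple of $\sqrt z\,K_{1/4}(z^2/\sqrt2)$, where $K_{1/4}$ is the modified
Bessel function. Thus $f>0$, the functions $f,f',f''$ are bounded, and the expansion of
$K_{1/4}$ at zero gives
\[
 c:=-f'(0)=2^{5/4}\,\frac{\Gamma(3/4)}{\Gamma(1/4)}\approx0.804 .
\]

\begin{thm}\label{thm:main}
Let $\kappa_1:=c\,(2\pi^2/27)^{1/4}\approx0.743$ and
$\kappa_2:=3(c/4)^{4/3}\approx0.353$. The following holds as $\eps\to0$.
\begin{enumerate}
\item[(a)] If $q\le4$, then $\liminf P_q^*(\eps)>0$. If $q>4$, then
\[
 \log P_q^*(\eps)\sim-\kappa_2\,\eps^{-(q-4)/3}.
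\]
\item[(b)] If $q\le3$, then $\liminf P_q(\eps)>0$. If $q>3$, then
\[
 \log P_q(\eps)\sim
 \begin{cases}
  -\kappa_1\,\eps^{-(q-3)/4}, & 3<q\le7,\\
  -\kappa_2\,\eps^{-(q-4)/3}, & q>7.
 \end{cases}
\]
\end{enumerate}
\end{thm}

For unbounded coefficients, this improves \eqref{eqn:classical} as follows.

\begin{cor}\label{cor:moments}
Let $r,\nu>0$ and $4r+4\nu<q-3$. For $\eps\le\eps_0(q,r,\nu)$, every system satisfies
\[
 \P(E_1(\eps,q))\le\P(K\ge\eps^{-r})+\exp(-\eps^{-\nu}).
\]
If $6r+3\nu<q-4$, the same bound holds for $E_T(\eps,q)$ and all stopping times $T\le1$.
\end{cor}

In the worst systems, the noise $u$ is switched on whenever the drift has moved $Y$
away from zero, and is switched off when $Y$ is back. Keeping $Y$ small is then a small
deviation event, whose cost is determined by $\int|a|$. On a fixed horizon the drift
must also die out quickly, which is a large deviation event. For $3<q\le7$ the two
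costs have the same order, and $\kappa_1$ results from balancing them. In this range we
shall use the scales
\begin{equation}\label{eqn:scales}
 \lambda:=\frac{\kappa_1}{4}\,\eps^{-(q-3)/4},\qquad
 h:=\Big(\frac{\eps^q}{\lambda}\Big)^{1/4},\qquad
 A:=\Big(\frac{128\,\eps\lambda}{3\pi^2}\Big)^{1/4},
\end{equation}
where $h$ and $A$ are the typical sizes of $Y$ and $a$. Direct substitution gives
\begin{equation}\label{eqn:identities}
 \frac{c\,\eps}{Ah}=3\lambda,\qquad
 \frac\pi8\sqrt{\frac{2c}{h}}\,A^{3/2}=2\lambda,\qquad
 A^4=\frac{32\kappa_1}{3\pi^2}\,\eps^{(7-q)/4}\le0.81 .
\end{equation}

Section~\ref{sec:lower} constructs the extremal systems, and Section~\ref{sec:upper}
shows that no system does better. In Section~\ref{sec:gen} we find the optimal exponents
in Hairer's version. We also show there that the critical value of $q$ drops to $9/4$
if $u$ is an It\^o process too, as it is in the proof of H\"ormander's theorem.

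\section{Lower bound}\label{sec:lower}

We use only one coordinate of $W$, so let $d=1$.

\medskip
\noindent{\it Step 1: A small deviation probability.}

Let $B$ be a Brownian motion, $\underline B_t:=\min_{s\le t}B_s$ and
$X:=B-\underline B$. Let $\sigma(D)$ be the time at which $B$ hits $-D$, and put
\[
 S(D):=\int_0^{\sigma(D)}X_t^2\d t,\qquad
 \Pi(D):=\P\big(S(D)<\eps^q,\ \sigma(D)\le1/2\big).
\]
By \eqref{eqn:ode} and It\^o's formula, for every $x>0$ the process
\[
 f(xX_t)\exp\Big(-cx\underline B_t-x^4\int_0^tX_s^2\d s\Big)
\]
is a local martingale. It is bounded up to time $\sigma(D)$, so
$\E e^{-x^4S(D)}=e^{-cxD}$. Hence $S(D)$ has the law of $D^4S(1)$, and de Bruijn's
Tauberian theorem \cite[Theorem 4.12.9]{BGT} turns this Laplace transform into
\[
 -\log\P(S(1)<s)\sim\sup_{x>0}\,(cx-sx^4)=\kappa_2s^{-1/3},\qquad s\to0 .
\]
By L\'evy's theorem, $X$ has the law of $|B|$. The classical $L^2$ small ball estimate
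therefore gives, with some $c'>0$ and for small $\eps$,
\[
 \P\big(S(D)<\eps^q,\ \sigma(D)>1/2\big)
 \le\P\Big(\int_0^{1/2}B_t^2\d t<\eps^q\Big)\le\exp(-c'\eps^{-q}).
\]
Consequently, for $D=D(\eps)\le1$,
\begin{align}
 \log\Pi(D)&\sim-\kappa_2(D^4/\eps^q)^{1/3}
   &&\text{if } D^4/\eps^q\to\infty,\label{eqn:Pi1}\\
 \liminf\Pi(D)&>0 &&\text{if } D^4=O(\eps^q).\label{eqn:Pi2}
\end{align}

\medskip
\noindent{\it Step 2: A family of systems.}

The following is a discrete version of sticky reflection at zero. Fix
$a_0,w\in(0,1]$ and $\tau>0$, and let $Y_0=0$ and $\beta=0$. Time is divided into
cycles, each consisting of a \emph{rest} followed by a \emph{run}.
\begin{itemize}
\item A rest has length $\tau$. During it, $u=0$ and $\gamma=\ind_{\{0<a<1\}}$.
\item During a run, $u=w$ and $\gamma=0$. The run ends as soon as $Y=0$, which may
never happen.
\end{itemize}
This system is normalized. By the strong Markov property, its law is unchanged if the
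rests are driven by one Brownian motion and each run by another, independent one.
Thus $a$, read along the rests, follows a Brownian motion $\tilde a$ that starts at
$a_0$ and is stopped on $\{0,1\}$. During the $i$-th rest, $Y$ increases from $0$ to
\[
 r_i:=\int_{(i-1)\tau}^{i\tau}\tilde a(s)\d s\le\tau .
\]
Given $\tilde a$, the runs of $Y$ are independent Brownian motions with variance
parameter $w^2$ and drifts $\tilde a(i\tau)\in[0,1]$, started at $r_i$ and killed at
zero.

Suppose that $r_1+\dots+r_n\le D$. By Girsanov's theorem, on the event that the first
$n$ runs have finite lengths $\Delta_i$, their conditional law has the density
\begin{equation}\label{eqn:girsanov}
 \exp\Big(-\frac1{w^2}\sum_{i\le n}\Big(\tilde a(i\tau)r_i
   +\frac{\tilde a(i\tau)^2\Delta_i}2\Big)\Big)
 \ge\exp\Big(-\frac1{w^2}\Big(D+\frac12\sum_{i\le n}\Delta_i\Big)\Big)
\end{equation}
with respect to the law of runs without drift. The latter can be realized on a single
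path $t\mapsto B_{w^2t}$: the $i$-th run is $B+r_1+\dots+r_i$ between
$\sigma(r_1+\dots+r_{i-1})$ and $\sigma(r_1+\dots+r_i)$. In this realization,
\begin{equation}\label{eqn:runs}
 \sum_{i\le n}\Delta_i\le\sigma(D)/w^2,\qquad 0\le Y\le X+\tau\ \text{ during the runs}.
\end{equation}

Take $w=1$, $D\le1$ and $n\tau\le1/2$. By \eqref{eqn:girsanov} and \eqref{eqn:runs},
with conditional probability at least
\[
 e^{-2}\,\P\Big(\sigma(D)\le\frac12,\ \
 \tau^2+\int_0^{\sigma(D)}(X_t+\tau)^2\d t<\eps^q\Big),
\]
the first $n$ cycles end by time $1$ and contribute less than $\eps^q$ to $\int Y^2$.
By Fatou's lemma, the lower limit of this bound as $\tau\to0$ is at least
$e^{-2}\Pi(D)$.

Choosing $a_0=1$, $\tau=\eps/n$ and $T=\eps$, and letting $n\to\infty$, we get
$P_q^*(\eps)\ge e^{-2}\Pi(\eps)$. In view of \eqref{eqn:Pi1} and \eqref{eqn:Pi2}, this
proves the lower bounds in part (a).

For part (b), let $\ell\le1/2$ and $\tau=\ell/n$. If $\tilde a(\ell)=0$, then $a$ and
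$Y$ vanish after $n$ cycles. Hence
\begin{equation}\label{eqn:split}
 P_q(\eps)\ge e^{-2}\,\Pi(D)\cdot
 \P\Big(\tilde a(\ell)=0,\ \int_0^\ell\tilde a\le D,\ \int_0^\ell\tilde a^2\ge\eps\Big).
\end{equation}

\medskip
\noindent{\it Step 3: Choice of the drift.}

By scaling, the event
\begin{equation}\label{eqn:typical}
 \Big\{\sup\tilde a\le2a_0,\quad\tilde a(a_0^2)=0,\quad
 \int_0^{a_0^2}\tilde a^2\ge a_0^4/2\Big\}
\end{equation}
has a probability $c_0>0$ that does not depend on $a_0<1/2$. For $q\le3$, take
$a_0^4=2\eps$, $\ell=a_0^2$ and $D=2a_0^3$. Then \eqref{eqn:split} and \eqref{eqn:Pi2}
give $\liminf P_q(\eps)>0$.

For $q>3$ we prescribe a profile for $\tilde a$ and weigh its energy against the small
deviation cost. This is the technique used for exit times from parabolic domains in
\cite{LS,AL}. Let $\varphi:[0,1]\to[0,1]$ be Lipschitz, with $\varphi(0)=1$,
$\varphi(1)=0$ and $\varphi>0$ on $[0,1)$. Fix $\theta\in(0,1)$, let $a_0=a_0(\eps)$ be
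bounded away from $1$ with $a_0^4/\eps\to\infty$, and put
\[
 \ell:=\frac{(1+\theta)\eps}{a_0^2\int\varphi^2},\qquad
 D:=(1+\theta)a_0\ell\int\varphi
   =(1+\theta)^2\,\frac{\eps\int\varphi}{a_0\int\varphi^2}.
\]
Both tend to zero. The process $\tilde a(\ell\,\cdot)/a_0$ is a stopped copy of
$1+\sqrt{\ell}\,B/a_0$. For a sufficiently small fixed $\iota>0$, the event in
\eqref{eqn:split} occurs whenever the unstopped path lies in the open set
$\{\omega:\|\omega-\varphi\|_\infty<\iota,\ \omega(1)<0\}$. This set contains
$s\mapsto\varphi(s)-\iota's$ for all $\iota'\in(0,\iota)$. By Schilder's theorem
\cite[Theorem 5.2.3]{DZ}, its probability is at least
$\exp(-(1+o(1))\frac{a_0^2}{2\ell}\int\varphi'^2)$. If $D^4/\eps^q\to\infty$, we obtain
\begin{equation}\label{eqn:lower}
 -\log P_q(\eps)\le(1+o(1))\Big[\kappa_2\Big(\frac{D^4}{\eps^q}\Big)^{1/3}
 +\frac{a_0^4}{2\eps}\int\varphi^2\int\varphi'^2\Big].
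\end{equation}

For $3<q\le7$, take $a_0=A$ and $\varphi(s)=\cos^2(\pi s/2)$, which is the extremal
function of the one-dimensional Nash inequality \cite{CL}. Then $\int\varphi=1/2$,
$\int\varphi^2=3/8$ and $\int\varphi'^2=\pi^2/8$. By \eqref{eqn:scales} and
\eqref{eqn:identities}, $D=(1+\theta)^2\,4\lambda h/c$, and the bracket in
\eqref{eqn:lower} equals $3(1+\theta)^{8/3}\lambda+\lambda$. Since
$4\lambda=\kappa_1\eps^{-(q-3)/4}$, it remains to let $\theta\to0$.

For $q>7$, take $a_0=1-\theta$ and $\varphi$ with
$\int\varphi\le(1+\theta)\int\varphi^2$. Then
$\eps\le D\le(1+\theta)^3\eps/(1-\theta)$. The second term in the bracket is
$O(1/\eps)=o(\eps^{-(q-4)/3})$, and we again let $\theta\to0$. This completes the proof
of the lower bounds.

\section{Upper bound}\label{sec:upper}

In a general system the drift may change sign very often, and the martingale parts of
$Y$ and $a$ may be correlated. The next lemma shows that neither helps. Like the
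estimate in \cite{KT}, it is an exponential moment bound. What matters here is that it
has the sharp constant $c$ and leaves room for an additional change of measure $v$.

\begin{lem}\label{lem:key}
For each $\theta\in(0,1/4)$ there are $C,\rho>0$ with the following property. Take a
normalized system, a stopping time $T\le1$ and any $h>0$, and set
\[
 R_t:=\min\{|a_t|/h,\ a_t^2/h^{4/3}\}.
\]
Let $v$ be progressively measurable with $|v_t|^2\le2R_t$, and let
\[
 \Lambda(v):=\int_0^T\Big[(c-\theta)R_t+\rho\frac{|u_t|^2}{h^2}
 -(1+\theta)\frac{Y_t^2}{h^4}-\frac{|v_t|^2}2\Big]\d t+\int_0^Tv_t\cdot\mathrm{d}W_t .
\]
Then $\E e^{\Lambda(v)}\le C$.
\end{lem}

We prove the lemma in Steps 1 and 2, where $C$ denotes constants depending only on
$\theta$.

\medskip
\noindent{\it Step 1: A test function.}

Extend $f$ by $f(z):=1-c\tanh z$ for $z<0$. The extension is positive and $C^2$, it is
bounded together with its first two derivatives, and $f''\le2z^2f$ on $\R$. For
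$|s|\le1$ let
\[
 F(z,s):=\log\Big(\frac\theta2+\Big(1-\frac\theta2\Big)
 \Big[\frac{1+s}2f(z)+\frac{1-s}2f(-z)\Big]\Big).
\]
All derivatives $\partial_z^i\partial_s^jF$ with $0\le i,j\le2$ are bounded, and
\begin{equation}\label{eqn:F1}
 F(0,s)=0,\qquad F_z(0,s)=-(1-\theta/2)cs,\qquad F_{zz}+F_z^2\le2z^2 .
\end{equation}
It follows that
\begin{equation}\label{eqn:F2}
 |F_s(z,s)|+|F_{ss}(z,s)|+|F_z(z,s)-F_z(0,s)|\le C\min\{|z|,1\}.
\end{equation}

Let $\psi:\R\to[-1,1]$ be odd and $C^2$, with $\psi(x)\ge\min\{x,1\}$ for $x\ge0$. For
example, take $\psi(x)=(15x-10x^3+3x^5)/8$ on $[-1,1]$. Let $\chi$ be even, smooth away
from zero, equal to $|z|^{4/3}$ for $|z|\le1$ and constant for $|z|\ge2$. With
$\mu\in(0,1)$ to be chosen, define the bounded function
\[
 \Phi(y,a):=F(z,s)-\mu\chi(z),\qquad z:=y/h,\quad s:=\psi(a/h^{1/3}).
\]
The concavity of $-\chi$ near zero will absorb all terms that come from correlations.

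Near zero, $\chi''=\frac49|z|^{-2/3}$ dominates $|\chi'|$. Away from zero, every
bounded function is at most a multiple of $z^2$. So there is $C_1=C_1(\theta)$,
independent of $\mu$, such that for $z\ne0$
\begin{equation}\label{eqn:yy}
 h^2(\Phi_{yy}+\Phi_y^2)\le2z^2+\mu(C|\chi'|-\chi'')
 \le(2+\mu C_1)z^2-\frac\mu3|z|^{-2/3}.
\end{equation}
Fix $\mu$ with $\mu C_1\le\theta$.

\medskip
\noindent{\it Step 2: Proof of Lemma~\ref{lem:key}.}

Since $\chi'$ is absolutely continuous, It\^o's formula applies to $\Phi(Y_t,a_t)$, by
the It\^o--Tanaka and occupation times formulas \cite[Chapter VI]{RY}. The latter also
shows that $u_t=0$ for almost all $t$ with $Y_t=0$. At such times all terms containing
$u$ are read as zero. The process $\xi:=\Phi_yu+\Phi_a\gamma+v$ is bounded, and
\begin{align}
 \int_0^T\xi\cdot\mathrm{d}W-\frac12\int_0^T|\xi|^2\d t
 &=\Phi(Y_T,a_T)-\Phi(Y_0,a_0)\notag\\
 &\quad+\int_0^Tv\cdot\mathrm{d}W-\int_0^T\Big(\Delta+\frac{|v|^2}2\Big)\d t,
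 \label{eqn:ito}
\end{align}
where
\begin{align*}
 \Delta&:=\tfrac12(\Phi_{yy}+\Phi_y^2)|u|^2+a\Phi_y+(\beta+\gamma\cdot v)\Phi_a
 +\tfrac12(\Phi_{aa}+\Phi_a^2)|\gamma|^2\\
 &\qquad+(\Phi_{ya}+\Phi_y\Phi_a)\,u\cdot\gamma+\Phi_y\,u\cdot v .
\end{align*}
We estimate $\Delta$ in terms of $R$ and
\[
 V:=z^2/h^2=Y^2/h^4,\qquad Q:=|u|^2h^{-2}|z|^{-2/3}.
\]
The definitions and $|a|\le1$ give
\begin{gather*}
 |z|^{1/3}h^{-1/3}=V^{1/6},\qquad |u|h^{-4/3}=Q^{1/2}V^{1/6},\\
 |a|h^{-2/3}\le R^{1/2}+R^{2/3},\qquad h^{1/3}|v|\le\sqrt2\,R^{1/6},
\end{gather*}
the last one because $R\le1/h$. By \eqref{eqn:F2} and the boundedness of the
derivatives of $F$,
\begin{gather*}
 |\Phi_a|\le CV^{1/6},\qquad|\Phi_{aa}|\le CV^{1/3},\\
 |\Phi_y|\le C/h,\qquad|\Phi_{ya}|+|\Phi_y\Phi_a|\le Ch^{-4/3}.
\end{gather*}
Moreover, $as/h\ge R$ and $|\chi'(z)|\le C|z|^{1/3}$. Together with
\eqref{eqn:F1}--\eqref{eqn:yy}, these facts bound the six terms of $\Delta$:
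\begin{align*}
 \tfrac12(\Phi_{yy}+\Phi_y^2)|u|^2&\le(1+\theta/2)V-\mu Q/6,\\
 a\Phi_y&\le-(c-\theta/2)R+C(R^{1/2}+R^{2/3})V^{1/6},\\
 (\beta+\gamma\cdot v)\Phi_a&\le C(1+R^{1/2})V^{1/6},\\
 \tfrac12(\Phi_{aa}+\Phi_a^2)|\gamma|^2&\le CV^{1/3},\\
 (\Phi_{ya}+\Phi_y\Phi_a)\,u\cdot\gamma&\le CQ^{1/2}V^{1/6},\\
 \Phi_y\,u\cdot v&\le CQ^{1/2}V^{1/6}R^{1/6}.
\end{align*}
Each monomial carrying a factor $C$ has total degree at most $5/6$ in $(Q,R,V)$. Hence
the sum of these terms is at most $\rho(Q+R+V)+C$, where
$\rho:=\min\{\theta/4,\mu/12\}$. Distinguishing $|z|\le1$ from $|z|>1$, we also have
$|u|^2/h^2\le Q+V$. Altogether,
\[
 \Delta\le-(c-\theta)R-\rho|u|^2/h^2+(1+\theta)V+C .
\]
So the left-hand side of \eqref{eqn:ito} is at least $\Lambda(v)-C$. Its exponential
has expectation one, and the lemma is proved.

\medskip
\noindent{\it Step 3: Stopping times, and the case $q>7$.}

Let $q>4$. Apply the lemma with $v=0$ and $h^3=4\eps^{q-1}/c$. For small $\eps$ we have
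$R\ge a^2/h$ and $\rho/h\ge c$. Markov's inequality yields
\[
 P_q(\eps)\le P_q^*(\eps)\le
 C\exp\Big(-(c-\theta)\frac\eps h+(1+\theta)\frac{\eps^q}{h^4}\Big).
\]
Here $c\eps/h=4\eps^q/h^4=\frac43\kappa_2\eps^{-(q-4)/3}$. Letting $\theta\to0$, we get
the upper bounds in part (a), and in part (b) for $q>7$.

\medskip
\noindent{\it Step 4: The case $3<q\le7$.}

Let $T=1$ and let $\lambda,h,A$ be as in \eqref{eqn:scales}. We now use $v$ to capture
the cost of moving $|a|$ between its maximum and a neighbourhood of zero.

Fix a smooth function $g$ supported in $[\theta,1-\theta]$ with
$0\le g(x)\le\sqrt{x(1-x)}$ on $[0,1]$, and set
\[
 c_\theta:=c-2\theta,\qquad k:=\frac{c_\theta}{c}\cdot\frac8\pi\int_0^1g(x)\d x\le1 .
\]
By choosing $\theta$ and $g$, we can bring $k$ arbitrarily close to $1$. Let
$m_j:=\frac A2(1-\theta)^{-j}$ for $0\le j\le J$, where $J=O(\log(1/\eps))$ is the first
index with $m_J\ge1$. By \eqref{eqn:identities}, $A/h\ge A^3/h\to\infty$. Thus, for small
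$\eps$ and all $j$,
\begin{equation}\label{eqn:mj}
 \theta m_j\ge h^{1/3},\qquad\rho/h\ge c/m_j .
\end{equation}
We claim that on $E_1(\eps,q)$ one has
\begin{equation}\label{eqn:claim}
 \max_{0\le j\le J}\Lambda(v^j)\ge(5k-1-\theta)\lambda,
\end{equation}
where $v^0=0$ and $v^1,\dots,v^J$ are defined as follows.

For $m=m_j$ with $j\ge1$, consider the smooth function
\[
 G(a):=\sqrt{2c_\theta/h}\ m^{3/2}\int_0^{|a|/m}g(x)\d x .
\]
On the support of $G'$ we have $R=|a|/h\ge\theta m/h$, by \eqref{eqn:mj}. There,
\begin{equation}\label{eqn:G}
 \tfrac12G'(a)^2\le c_\theta\Big(R-\frac{a^2}{mh}\Big),\qquad
 |G'(a)|+|G''(a)|\le\frac{C_g}{\sqrt{mh}}\le\theta R .
\end{equation}
The last inequality holds for small $\eps$, uniformly in $j$, because
$m^3/h\ge A^3/(8h)\to\infty$.

Let $T_1$ be the first time at which $|a|\notin(\theta m,(1-\theta)m)$. If
$|a_{T_1}|\le\theta m$, let $T_2$ be the next time at which $|a|\ge(1-\theta)m$, and take
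the sign $+$ below. Otherwise let $T_2$ be the next time at which $|a|\le\theta m$, and
take the sign $-$. Put
\[
 v^j_t:=\pm\,G'(a_t)\gamma_t\,\ind_{\{T_1<t\le T_2\}}.
\]
The sign is $\F_{T_1}$-measurable, and $|v^j|^2\le2R$ by \eqref{eqn:G}. So
Lemma~\ref{lem:key} applies to $v^j$.

Assume that $E_1(\eps,q)$ occurs, so that $h^{-4}\int Y^2\le\lambda$. If
$\max|a|\le m_0$, then $R\ge a^2/(m_0h)$. By \eqref{eqn:mj} and \eqref{eqn:identities},
\[
 \Lambda(0)\ge\frac{c_\theta\eps}{m_0h}-(1+\theta)\lambda\ge(6k-1-\theta)\lambda .
\]
Otherwise $(1-\theta)m<\max|a|\le m$ for some $m=m_j$ with $j\ge1$. If
$\min|a|>\theta m$, then for small $\eps$
\[
 \Lambda(0)\ge\frac{c_\theta\theta A}{2h}-(1+\theta)\lambda\ge4\lambda,
\]
since $A/(h\lambda)=3A^2/(c\eps)\to\infty$. This is where the fixed horizon is used.

In the remaining case $T_2\le1$. It\^o's formula for $G(a)$ and \eqref{eqn:G} give
\[
 \int_0^1v^j\cdot\mathrm{d}W\ge\sqrt{2c_\theta/h}\ m^{3/2}\int_0^1g-\theta\int_0^1R\d t .
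\]
Also, $c_\theta R-|v^j|^2/2\ge c_\theta a^2/(mh)$ at all times. This follows from
\eqref{eqn:G} on the support of $G'$, and from $\max\{|a|,h^{1/3}\}\le m$ elsewhere.
Writing $x:=m/A$ and using \eqref{eqn:mj} and \eqref{eqn:identities}, we obtain
\begin{align*}
 \Lambda(v^j)&\ge\frac{c_\theta\eps}{mh}+\sqrt{2c_\theta/h}\ m^{3/2}\int_0^1g
 -(1+\theta)\lambda\\
 &\ge k\,(3x^{-1}+2x^{3/2})\lambda-(1+\theta)\lambda .
\end{align*}
The inequality of arithmetic and geometric means gives $3x^{-1}+2x^{3/2}\ge5$, and
\eqref{eqn:claim} follows.

None of the smallness conditions on $\eps$ depends on the system. By
Lemma~\ref{lem:key},
\[
 P_q(\eps)\le C(J+1)\exp\big(-(5k-1-\theta)\lambda\big).
\]
Letting first $\eps\to0$, and then $\theta\to0$ and $k\to1$, completes the proof of
Theorem~\ref{thm:main}.

\medskip
\noindent{\it Step 5: Proof of Corollary~\ref{cor:moments}.}

Replace each of $a_0,u_t,\beta_t,\gamma_t$ by zero whenever its norm exceeds
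$\eps^{-r}$, stop $a$ when $|a|$ reaches $\eps^{-r}$, and multiply the resulting system
by $\eps^r$. The new system is normalized. On $\{K<\eps^{-r}\}$, the event
$E_T(\eps,q)$ coincides with the event $E_T(\eps',q')$ of the new system, where
$\eps':=\eps^{1+2r}$ and $q':=(q+2r)/(1+2r)$. Now apply Theorem~\ref{thm:main}, noting
that
\[
 (1+2r)\frac{q'-3}4=\frac{q-3-4r}4,\qquad(1+2r)\frac{q'-4}3=\frac{q-4-6r}3,
\]
and that $(q'-4)/3>(q'-3)/4$ for $q'>7$.

\section{Generalizations and open questions}\label{sec:gen}

Call a family of events \emph{negligible} if its probabilities decay faster than every
power of the small parameter. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken
over $[0,1]$.

\paragraph*{Uniform norms.}
In Hairer's version \cite[Section 4]{Hai}, $a$ need not be an It\^o process, but $a$
and $u$ are both H\"older continuous. For H\"older exponents close to $1/2$, he obtains
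the statement below with $r<1/5$ and $s<3/10$. The optimal values are $1/3$ and $1/2$.

\begin{thm}\label{thm:holder}
Let $\alpha\in(0,1]$ and $\mathrm{d}Y=a\d t+u\cdot\mathrm{d}W$, where $a,u$ are adapted
and their $\alpha$-H\"older seminorms have moments of all orders. If
\[
 0<r<\frac{\alpha}{1+\alpha},\qquad0<s<\frac{2\alpha}{1+2\alpha},
\]
then $\{\|Y\|_\infty\le\eps,\ \|a\|_\infty>\eps^r\}$ and
$\{\|Y\|_\infty\le\eps,\ \|u\|_\infty>\eps^s\}$ are negligible. Each assertion can fail
at the upper endpoint.
\end{thm}

\noindent{\it Proof.} Fix a small $\iota>0$. Outside a negligible event, both seminorms
are at most $\eps^{-\iota}$. Divide $[0,1]$ into
$N=\lceil(2\eps^{-r-\iota})^{1/\alpha}\rceil$ equal intervals. If $\|a\|_\infty>\eps^r$,
then $|a|\ge\eps^r/2$ throughout one of them, say $[t_1,t_2]$. By symmetry we may take
$a$ positive there. On $\{|Y_{t_1}|\le\eps\}$, the process
\[
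 (2\eps-Y_t)\exp\Big(\int_{t_1}^t\frac{a}{2\eps-Y}\Big),\qquad t\ge t_1,
\]
stopped when $|Y|$ exceeds $\eps$, is a positive local martingale. So this scenario has
probability at most $3\exp(-\eps^{r-1}/(6N))$. Since $r-1+(r+\iota)/\alpha<0$ for small
$\iota$, a union bound proves the first assertion.

For the second, choose $r<\alpha/(1+\alpha)$ with $2s<1+r$. This is possible because
$4\alpha(1+\alpha)<(1+2\alpha)^2$. We may assume that $\|a\|_\infty\le\eps^r$. Repeat the
argument with $N=\lceil(2\eps^{-s-\iota})^{1/\alpha}\rceil$, an interval on which
$|u|\ge\eps^s/2$, and the local martingale
\[
 \cos(Y_t/\eps)\exp\Big(\int_{t_1}^t\Big[\frac{|u|^2}{2\eps^2}
 +\frac a\eps\tan(Y/\eps)\Big]\Big).
\]
The integrand is at least $\eps^{2s-2}/8-2\eps^{r-1}\ge\eps^{2s-2}/10$ for small
$\eps$. Each interval thus contributes at most $2\exp(-\eps^{2s-2}/(10N))$, and
$2s-2+(s+\iota)/\alpha<0$ for small $\iota$.

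For the endpoints, let $d=1$ and $Y_0=0$. Let $\zeta$ be a function of $W_{1/2}$ that is
uniform on $(0,1/2)$, and let $\varphi_t:=(t-1+\zeta)_+^\alpha$, so that
$\|\varphi\|_\infty=\zeta^\alpha$. If $(a,u)=(\varphi,0)$, the first event contains
$\{\eps<\zeta^{1+\alpha}\le(1+\alpha)\eps\}$. If $(a,u)=(0,\varphi)$, then
$\|Y\|_\infty=\zeta^{\alpha+1/2}\xi$, where $\xi$ is independent of $\zeta$ and
$\P(\xi\le1/2)>0$. The second event then contains
$\{\eps<\zeta^{\alpha+1/2}\le2\eps,\ \xi\le1/2\}$. Neither family is negligible.
\hfill$\square$

\paragraph*{It\^o diffusion coefficients.}
The systems of Section~\ref{sec:lower} switch $u$ on and off instantly. When this is
excluded, the critical exponent changes.

\begin{thm}\label{thm:ito}
Consider a system with $\mathrm{d}u=\tilde\beta\d t+\tilde\gamma\d W$, where $K$,
$\|\tilde\beta\|_\infty$ and $\|\tilde\gamma\|_\infty$ have moments of all orders. If
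$q>9/4$, then $E_1(\eps,q)$ is negligible. If $q<9/4$, this can fail, even with bounded
coefficients.
\end{thm}

\noindent{\it Proof.} Put $\eta:=\eps^{q/2}$. Write $\xi\prec\xi'$ if
$\{\|Y\|_2\le\eta,\ \xi>\eta^{-\iota}\xi'\}$ is negligible for every $\iota>0$. We use
the exponential inequality
\begin{equation}\label{eqn:expineq}
 \P\Big(\sup_t|M_t|\ge x,\ \langle M\rangle_1\le y\Big)\le2e^{-x^2/(2y)}
\end{equation}
for continuous local martingales started at zero.

\medskip
\noindent{\it Step 1: Uniform bounds.}

Suppose that $\|a\|_\infty\prec\eta^{s/3}$ and $\|u\|_\infty\prec\eta^{s/2}$ for some
$s\in[0,2/3]$. This is true for $s=0$. Divide $[0,1]$ into
$N=\lceil\eta^{s/2-1}\rceil$ equal intervals. Each contains a point where
$|Y|\le\sqrt N\|Y\|_2$. Bounding the oscillation on each interval by
\eqref{eqn:expineq}, we get
\[
 \|Y\|_\infty\prec\eta\sqrt N+\eta^{s/3}/N+\eta^{s/2}/\sqrt N\prec\eta^{s'},
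 \qquad s':=\frac12+\frac s4 .
\]
By Kolmogorov's criterion, Theorem~\ref{thm:holder} applies for all $\alpha<1/2$. So our
supposition also holds for $s'$. The iterates of $s\mapsto s'$ converge to $2/3$, and
therefore
\[
 \|Y\|_\infty\prec b^3,\qquad\|a\|_\infty\prec b,\qquad\text{where } b:=\eta^{2/9}.
\]

\medskip
\noindent{\it Step 2: Integration by parts.}

If $\|H\|_2\prec1$, then \eqref{eqn:expineq} and a dyadic decomposition of the values of
$\|H\|_2$ give $|\int_0^1H\cdot\mathrm{d}W|\prec\|H\|_2+\eta^2$. Set
$\delta:=\|a\|_2+b^2$. As in \cite{Nor}, we apply It\^o's formula to quadratic
expressions. For $Y^2$ and $a^2$ it yields
\[
 \|u\|_2^2\prec b^6+\eta\delta+b^3\|u\|_2,\qquad
 \|\gamma\|_2^2\prec b^2+\delta+b\|\gamma\|_2 .
\]
Thus $\|u\|_2\prec b^3+\sqrt{\eta\delta}$ and $\|\gamma\|_2\prec\sqrt\delta$. For $Ya$,
using $\eta\le b^4$ and $b\le\sqrt\delta$, it yields
\[
 \delta^2\prec b^4+\eta+\|u\|_2\|\gamma\|_2+b\|u\|_2+b^3\|\gamma\|_2
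 \prec b^3\sqrt\delta+\sqrt\eta\,\delta .
\]
Hence $\delta\prec b^2$ and $\|u\|_2\prec b^3$. So
$\|a\|_2^2+\|u\|_2^2\prec b^4=\eps^{4q/9}$, which proves the first assertion.

\medskip
\noindent{\it Step 3: A counterexample.}

Fix a large constant $L$. Let $(Y^\circ,a)$ be the system of Section~\ref{sec:lower}
with
\[
 a_0^4=2\eps,\qquad w^2=La_0^3,\qquad\tau=a_0^2/n\le a_0^5 .
\]
Let $\mathcal H$ be the event that \eqref{eqn:typical} holds, the runs have total length
at most $a_0^3/L$, and $Y^\circ\le2a_0^3$. By \eqref{eqn:girsanov} and \eqref{eqn:runs}
with $D=2a_0^3$, and by scaling,
\[
 \P(\mathcal H)\ge c_0e^{-3}\,\P\Big(\sigma(2)\le1,\ \sup_{t\le\sigma(2)}X_t\le1\Big)
 =:2c_1>0 .
\]
The constant $c_1$ depends neither on $L$ nor on $\eps$. On $\mathcal H$ we have
$\|a\|_2^2\ge\eps$ and $\|Y^\circ\|_2^2\le5a_0^9$.

Let $p$ solve
\[
 \mathrm{d}p=w^{-1}(p-\ind_{\rm run})\d W,\qquad p_0=0,
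\]
and stop it when $|p|=2$. Put $u:=wp$ and $Y_t:=\int_0^ta\d s+\int_0^tu\d W$. This
system has bounded coefficients, with $\tilde\beta=0$ and $|\tilde\gamma|\le3$.
Comparing differentials, we see that $Y=Y^\circ+w^2p$ until $p$ is stopped.

During the $i$-th run, starting at time $t_i$,
\[
 1-p_t=(1-p_{t_i})\exp\Big(\frac{Y^\circ_t-r_i-(\tilde a(i\tau)+\frac12)(t-t_i)}{w^2}\Big).
\]
On $\mathcal H$ the exponent never exceeds $2/L$. Its final value is $-e_i$, where
$e_i\ge0$ and $\sum e_i\le4/L$. Hence a run that starts with $p\in[0,1)$ keeps
$|p|\le1$, ends with $p\in[0,1)$, and raises $p$ by an amount in $[0,e_i]$. During rests
$p$ stays non-negative and has the same increments as the martingale
\[
 M_t:=w^{-1}\int_0^t\ind_{\rm rest}\,p\d W,
\]
which is constant during runs.

Let $T'$ be the exit time of $M$ from $(-5/L,1/2)$. By induction over the cycles, on
$\mathcal H$ we have $0\le p\le M+4/L<1$ at all rest times up to $T'$. In particular,
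$M$ cannot exit at the lower end on $\mathcal H$. By optional stopping, it exits at the
upper end with probability at most $10/L$, and $\E\langle M\rangle_{T'\wedge1}\le3/L$.
For large $L$, therefore, with probability at least $2c_1-13/L\ge c_1$, the event
$\mathcal H$ occurs, $|p|\le1$ on $[0,1]$, and $\langle M\rangle_1\le1$. In that case
\[
 \|p\|_2^2\le w^2\langle M\rangle_1+a_0^3/L\le(L+1)a_0^3,
\]
and so $\|Y\|_2^2\le(10+2L^2(L+1))a_0^9=O(\eps^{9/4})$.

For $q<9/4$ and small $\eps$ this gives $\P(E_1(\eps,q))\ge c_1$. Finally, select at time
zero the system built for $\eps=2^{-j}$, $j\ge j_0$, with probability proportional to
$2^{-j}$. For the resulting single system, $E_1(\eps,q)$ is not negligible.
\hfill$\square$

\paragraph*{Open questions.}
In the setting of Theorem~\ref{thm:ito} with bounded coefficients, we have determined
the critical exponent but not the rate of decay above it. It would also be interesting
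to find the analogue of Theorem~\ref{thm:main} for the fractional noise of \cite{BH},
where the martingale argument behind Lemma~\ref{lem:key} is not available.

\end{document}
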